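\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for the nonlocal ergodic problem]
{A short proof for the nonlocal ergodic problem in $\rd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Topp on the equation
$$(-\Delta)^s u+H(x,Du)=f-\lambda\quad\text{in }\rd,$$
with $s\in(\frac12,1)$, $H$ superlinear and $f$ coercive. The theorem provides a
nonnegative solution at a critical value $\lambda^*$, its uniqueness and regularity,
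two formulae for $\lambda^*$, and the strict monotonicity of $\lambda^*$ in $f$.
We derive all of this from one sequence of bounded $C^2$ approximate solutions, which
also serve as test functions. Two assumptions made in parts of the original theorem,
periodicity of $H$ and symmetry of the kernel, turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns ergodic Hamilton--Jacobi equations with fractional diffusion, of
which the prototype is
\begin{equation}\label{model}
(-\Delta)^s u+\frac1m|Du|^m=f-\lambda\quad\text{in }\rd .
\end{equation}
Here $s\in(\frac12,1)$, $m>1$ and $f\in C(\rd)$ are given, and the unknown is the pair
$(u,\lambda)$.

For periodic data the nonlocal problem is treated in \cite{BKLT,BLT}. For the Laplacian
and a coercive $f$, the theory begins with Bensoussan \& Frehse \cite{BF} and continues
with Ichihara \cite{Ich}, Barles \& Meireles \cite{BM} and Arapostathis, Biswas \&
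Caffarelli \cite{ABC}. Equation \eqref{model} was solved by Biswas \& Topp \cite{BT}
under the following hypotheses.
\begin{itemize}
\item[(F1)] $|f(x)|\le C(1+|x|^\gamma)$ in $\rd$, for some $C>0$ and $\gamma<m(2s-1)$.
\item[(F2)] $f(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}
Put $\omega_s(x)=(1+|x|^{d+2s})^{-1}$. Throughout, solutions, subsolutions and
supersolutions are meant in the viscosity sense and belong to
$C(\rd)\cap L^1(\omega_s)$. We write $u\in C^{2s+}(\rd)$ if on each ball $u$ is of class
$C^t$ for some $t>2s$.

\begin{thm}[Biswas \& Topp {\cite[Theorem 1.1]{BT}}]\label{T-intro}
Assume {\rm(F1)--(F2)}. There is $\lambda^*\in\R$ for which \eqref{model} has a solution
$u\ge0$, and
\begin{align*}
\lambda^*&=\inf\{\lambda:\ \text{\eqref{model} has a nonnegative supersolution}\}\\
&=\sup\{\lambda:\ \text{\eqref{model} has a nonpositive subsolution}\}.
\end{align*}
Among the solutions at level $\lambda^*$ that are bounded below, $u$ is unique up to an
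additive constant. It belongs to $C^{2s+}(\rd)$ when $f$ is locally H\"older continuous.
Finally, $\lambda^*(f_1)<\lambda^*(f_2)$ whenever $f_1,f_2$ satisfy {\rm(F1)--(F2)},
$f_1\le f_2$ and $f_1\not\equiv f_2$.
\end{thm}

We reprove this result in its general form, Theorem~\ref{T-main} below. The proof in
\cite{BT}, the only one we know, solves Dirichlet problems on balls by Perron's method
and a comparison principle. It gets compactness from a blow-up argument, which needs its
own equicontinuity estimate, and from a Lipschitz estimate that rests on the H\"older
theory of \cite{BKLT}. The second formula for $\lambda^*$ is obtained there from another
approximation, by periodic ergodic problems. Three observations let us dispense with
these steps.
\begin{itemize}
\item[(i)] Truncate $f$ at height $k$ and add the discount $1/k$. The resulting equation
has a bounded $C^2$ solution in the whole space, and this solution is a subsolution of the
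original problem. Being $C^2$, it can be tested directly against any viscosity
subsolution or supersolution, so no comparison principle is needed.
\item[(ii)] When two functions touch, the nonlocal term at the contact point controls
their distance in $L^1(\omega_s)$. Touching once from above and once from below gives
the a priori bound. Touching once more gives uniqueness.
\item[(iii)] In the Ishii--Lions argument, the equation at the maximum point already
bounds the gradient by a negative power of the distance between the two points. This
yields the gradient estimate in one step for every $m>1$.
\end{itemize}

Several devices are borrowed. The barrier of growth $|x|^\beta$, its use in locating
extremum points, and the comparison of a supersolution with a multiple $\mu<1$ of an
approximate solution are from \cite{BT}; for the factor $\mu$ see also \cite{BKLT,BM}.
Truncations of $f$ appear in \cite{BM,BT}. The mechanism in (ii) is that of the nonlocal
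strong maximum principle and of the half Harnack inequalities, see for instance \cite{RS}.
The sources of Section~\ref{S-est} are discussed there. No result of \cite{BT}, and no
regularity theorem for integro-differential equations, is used.

We do not treat the stochastic representation \cite[Theorem 1.2]{BT}, which is a separate
result. Nor do we decide whether \eqref{model} can have nonnegative solutions with
$\lambda>\lambda^*$, a question left open in \cite{BT} (see also \cite{QT}).

\subsection*{Notation and plan}
$B_r(x)$ is the open ball, $B_r=B_r(0)$ and $B=B_1$. We write
$\jb{x}=(1+|x|^2)^{1/2}$, $\delta_hg=g(\cdot+h)-g$ and
$\|g\|_\omega=\int|g|\,\omega_s$. For $t\ge0$, $C^t_b$ is the usual space of bounded
$C^t$ functions on $\rd$, with norm $\|\cdot\|_t$. Positive constants $c,C$ may change
from line to line. Section~\ref{S-est} contains the a priori estimates. In
Section~\ref{S-ex} we state the general theorem and construct $(u,\lambda^*)$. The
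formulae for $\lambda^*$ are proved in Section~\ref{S-char}, and uniqueness and
monotonicity in Section~\ref{S-uniq}.

\section{A priori estimates}\label{S-est}

From now on $\cL u=-Iu+H(x,Du)$, where
$$
Iu(x)=\int_{\rd}T_zu(x)\,K(z)\,dz,\qquad
T_zu(x)=u(x+z)-u(x)-\one_B(z)\,z\cdot Du(x).
$$
The kernel $K$ is measurable and need not be symmetric. We always assume that there are
$\Lambda,\kappa\ge1$ such that, for all values of the variables and all $\mu\in(0,1)$,
\begin{itemize}
\item[(K1)] $\Lambda^{-1}|z|^{-d-2s}\le K(z)\le\Lambda|z|^{-d-2s}$;
\item[(H1)] $|H(x,p+q)-H(y,p)|\le
\kappa\big[|x-y|(1+|p|^m)+|q|(1+|p|^{m-1}+|q|^{m-1})\big]$;
\item[(H2)] $\kappa^{-1}|p|^m-\kappa\le H(x,p)\le\kappa(1+|p|^m)$;
\item[(H3)] $\mu H(x,p/\mu)-H(x,p)\ge(1-\mu)(\kappa^{-1}|p|^m-\kappa)$.
\end{itemize}
For $C^{2s+}$ regularity only, we also use
\begin{itemize}
\item[(K2)] for each $R>0$ there is $C_R$ such that
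$|K(z-x_1)-K(z-x_2)|\le C_R|x_1-x_2|\,\omega_s(z)$ for $x_1,x_2\in B_R$ and $|z|\ge R+1$.
\end{itemize}
Conditions (K1) and (H1)--(H3) follow from the standing hypotheses of
\cite[Theorem 3.1]{BT}, and (K2) follows from the Lipschitz condition on $K$ imposed there
for regularity. All five hold for \eqref{model}.

The gradient estimate is stated for the truncated Hamiltonians $H_N=\min\{H,N\}$, so that
it can also be used to construct solutions.

\begin{thm}\label{T-grad}
For every $A\ge1$ there is $L=L(A,d,s,m,\Lambda,\kappa)$ with the following property.
If $N\in[0,\infty]$, $x_0\in\rd$ and $u\in C^2_b$ satisfy
$$|u|\le A\ \text{ in }\rd,\qquad |-Iu+H_N(x,Du)|\le A\ \text{ in }B_2(x_0),$$
then $|Du(x_0)|\le L$.
\end{thm}

The method is that of Ishii \& Lions \cite{IL}, adapted to nonlocal operators in
\cite{BCCI}. We reflect the small jumps, as Porretta does in \cite{Por}; see \cite{LSW}
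for the corresponding coupling of processes. For large $m$, the Lipschitz estimates in
\cite{BT,BST,CLLT} start from a H\"older estimate. Those estimates apply to all viscosity
solutions, which is more than we need. Inequality \eqref{onepoint} below takes the place of
the H\"older estimate.

\begin{proof}
Set $\theta=(2s-1)/m$ and $\varphi(t)=\int_0^t(1+\tau^\theta)^{-1}d\tau$. Then
$0<\theta<2s-1<1$, the function $\varphi$ is concave and increasing,
$\frac12\le\varphi'\le1$ on $[0,1]$, and $\varphi''(t)\le-c\,t^{\theta-1}$ on $(0,2]$.
Let $\psi\ge0$ be a translate of a fixed smooth function, with $\psi(x_0)=0$ and
$\psi=2A$ outside $B_1(x_0)$. For $L>4A$ put
$$\Phi(x,y)=u(x)-u(y)-L\varphi(|x-y|)-\psi(x).$$
If $\Phi\le0$, then $u(x_0)-u(y)\le L|x_0-y|$ for all $y$, and we are done. We show that
the other case is impossible for large $L$. The constants $c,C$ below depend only on
$A,d,s,m,\Lambda,\kappa$.

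Where $\Phi>0$ we have $x\in B_1(x_0)$ and $0<|x-y|\le4A/L<1$. So $\Phi$ attains a
positive maximum at some $(x,y)$ with $x,y\in B_2(x_0)$. Write $x-y=re$ with $|e|=1$ and
$0<r\le 4A/L$. Then
$$Du(y)=p:=L\varphi'(r)e,\qquad Du(x)=p+q,\qquad q:=D\psi(x),$$
with $L/2\le|p|\le L$ and $|q|\le C$. If $z'=0$ or $|z'|=|z|$, the inequality
$\Phi(x+z,y+z')\le\Phi(x,y)$ reads
\begin{equation}\label{couple}
T_zu(x)-T_{z'}u(y)\le T_z\psi(x)
+L\big[\varphi(|re+z-z'|)-\varphi(r)-\one_B(z)\varphi'(r)\,e\cdot(z-z')\big].
\end{equation}

\emph{Step 1: moving $x$ alone.} Take $z'=0$. By concavity, the bracket in \eqref{couple}
is at most
$$\varphi'(r)\big(|re+z|-r-\one_B(z)\,e\cdot z\big)\le2\min\{|z|,|z|^2/r\}.$$
Since $1<2s<2$ and $|I\psi|\le C$, integration against $K$ gives
\begin{equation}\label{upper}
Iu(x)\le CLr^{1-2s}.
\end{equation}

\emph{Step 2: moving both points.} For $z'=z$ the bracket vanishes. For $|z|<r/2$ and
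$z'=z-2(e\cdot z)e$, Taylor's formula shows that it is
$$\varphi(r+2e\cdot z)-\varphi(r)-2\varphi'(r)\,e\cdot z\le-c\,r^{\theta-1}(e\cdot z)^2.$$
The kernel $K_0=\Lambda^{-1}|z|^{-d-2s}\one_{B_{r/2}}$ is invariant under this reflection,
and $K_0\le K$. Integrate the reflected inequality against $K_0$, the one with $z'=z$
against $K-K_0$, and add. We get
$$Iu(x)-Iu(y)\le C-cQ,\qquad\text{where } Q:=Lr^{1+\theta-2s}\ge L.$$

\emph{Step 3: the equation.} For large $L$, Step 2 and the hypothesis at $x$ and $y$ give
\begin{equation}\label{gain}
cQ\le H_N(y,p)-H_N(x,p+q).
\end{equation}
In particular $H_N(x,p+q)<N$, so the truncation is inactive at $x$. Hence
$H(x,p+q)\le A+Iu(x)$. As $|p+q|\ge L/4$ for large $L$, (H2) and \eqref{upper} yield
\begin{equation}\label{onepoint}
L^{m-1}\le Cr^{1-2s}.
\end{equation}
By (H1), the right side of \eqref{gain} is at most $C(rL^m+L^{m-1})$. By \eqref{onepoint}
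and the choice of $\theta$,
$$
rL^m\le CLr^{2-2s}=Cr^{1-\theta}Q,\qquad
L^{m-1}=L^{1-\frac1m}\,(L^{m-1})^{1-\frac1m}\le CL^{1-\frac1m}r^{1+\theta-2s}=CL^{-\frac1m}Q .
$$
Thus $c\le C(r^{1-\theta}+L^{-1/m})$. Since $r\le4A/L$, this fails for large $L$.
\end{proof}

We also need two linear estimates. They are known (see \cite{Bass,Kuhn}), and we include
the short proofs, the first of which follows Bass \cite{Bass}. They rely on three classical
facts.
\begin{itemize}
\item[(a)] Any kernel with $0\le K\le\Lambda|z|^{-d-2s}$ generates a convolution semigroup
of probability measures $\pi_t$, with $\pi_t*v-v=\int_0^t\pi_\tau*Iv\,d\tau$ for
$v\in C^2_b$. Adding two kernels convolves their semigroups \cite[\S\S8, 31]{Sato}.
\item[(b)] For the kernel $\Lambda^{-1}|z|^{-d-2s}$, the semigroup has a smooth density
$p_t$, and $\|D^jp_t\|_{L^1}\le Ct^{-j/(2s)}$ for $j=1,2$ \cite[\S3]{Bass}.
\item[(c)] If $v\in C^0_b$, $a\in(0,2)\setminus\{1\}$ and
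$\|\delta_h\delta_hv\|_0\le M|h|^a$ for all $h$, then $\|v\|_a\le C(M+\|v\|_0)$
\cite[Chapter V, \S4]{Stein}.
\end{itemize}

\begin{lem}\label{L-res}
For $\alpha>0$ there is $G_\alpha\in W^{1,1}(\rd)$ such that, for $v\in C^2_b$ and
$g\in C^0_b$, the equation $\alpha v-Iv=g$ is equivalent to $v=G_\alpha*g$. Moreover,
$$\|G_\alpha*g\|_t\le C\|g\|_\eta\qquad\text{whenever }0\le\eta<1\text{ and }t<2s+\eta .$$
\end{lem}

\begin{proof}
Let $G_\alpha=\int_0^\infty e^{-\alpha t}\pi_t\,dt$. By (a),
$G_\alpha*(\alpha v-Iv)=v$. The converse follows by mollifying $g$, because $I$ commutes
with convolutions. By (K1) and (a), $\pi_t$ is the convolution of $p_t$ with a probability
measure, so it obeys the bounds in (b). Hence $DG_\alpha\in L^1$ and, for $0<\tau<2s-1$,
$$
\|\delta_hDG_\alpha\|_{L^1}\le
C\int_0^\infty e^{-\alpha t}\,t^{-\frac1{2s}}\min\{1,|h|t^{-\frac1{2s}}\}\,dt\le C|h|^\tau .
$$
Now $\delta_h\delta_hD(G_\alpha*g)=(\delta_hDG_\alpha)*(\delta_hg)$ is bounded by
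$C|h|^{\tau+\eta}\|g\|_\eta$, and (c) applies.
\end{proof}

\begin{lem}\label{L-int}
Let $R>1$, $0\le\eta<1$ and $t<2s+\eta$. If $\eta>0$, assume {\rm(K2)}. Then, for
$w\in C^2_b$,
$$
\|w\|_{C^t(B_{R-1})}\le
C\big(\|Iw\|_{C^\eta(B_R)}+\|w\|_{C^{1+\eta}(B_{R+2})}+\|w\|_\omega\big).
$$
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B_R)$ equal to $1$ on $B_{R-1}$ and
$\tilde\chi\in C_c^\infty(B_{R+2})$ equal to $1$ on $B_{R+1}$. With $v=\tilde\chi w$ we
have $\chi w=\chi v$, so
$$
I(\chi w)=\chi\,Iw+v\,I\chi+\int\delta_z\chi\,\delta_zv\,K(z)\,dz
-\chi\int(w-v)(z)\,K(z-\cdot)\,dz .
$$
The two middle terms have $C^\eta_b$ norm at most $C\|v\|_{1+\eta}$, because
$\|\delta_z\chi\,\delta_zv\|_\eta\le C\min\{|z|^2,1\}\|v\|_{1+\eta}$. The last term is
bounded by $C\|w\|_\omega$, and under (K2) so is its Lipschitz constant. Apply
Lemma~\ref{L-res} to $\chi w=G_1*(\chi w-I(\chi w))$.
\end{proof}

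\section{The general theorem. Construction of the eigenpair}\label{S-ex}

We use the standard definition \cite{BI}. A function $v\in C(\rd)\cap L^1(\omega_s)$
satisfies $\cL v\ge g$ if, whenever $\phi\in C^2$ and $v-\phi$ attains its minimum over
$\overline{B_\varrho(x)}$ at $x$,
\begin{equation}\label{visc}
-\int_{B_\varrho}T_z\phi(x)K(z)\,dz
-\int_{B_\varrho^c}\big(\delta_zv(x)-\one_B(z)\,z\cdot D\phi(x)\big)K(z)\,dz
+H(x,D\phi(x))\ge g(x).
\end{equation}
For $\cL v\le g$, use maxima and reverse the inequality. For $C^2$ functions these notions
agree with the pointwise ones.

The next statement contains Theorem~\ref{T-intro} and
\cite[Theorems 3.1, 5.2 and 5.3]{BT}.

\begin{thm}\label{T-main}
Assume {\rm(K1)}, {\rm(H1)--(H3)} and {\rm(F1)--(F2)}. There are $\lambda^*\in\R$ and a
nonnegative $u\in C^1(\rd)\cap L^1(\omega_s)$ with $\cL u=f-\lambda^*$ in $\rd$, and the
following hold.
\begin{itemize}
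\item[(i)] If $f$ is locally H\"older continuous and {\rm(K2)} holds, then
$u\in C^{2s+}(\rd)$ and $u$ is a classical solution.
\item[(ii)] $\lambda^*=\inf\{\lambda:\ \cL v\ge f-\lambda\text{ for some }v\ge0\}
=\sup\{\lambda:\ \cL v\le f-\lambda\text{ for some }v\le0\}$.
\item[(iii)] If $v$ is bounded below and $\cL v\ge f-\lambda^*$, then $v-u$ is constant.
\item[(iv)] If $f_1,f_2$ satisfy {\rm(F1)--(F2)}, $f_1\le f_2$ and $f_1\not\equiv f_2$,
then $\lambda^*(f_1)<\lambda^*(f_2)$.
\end{itemize}
\end{thm}

In \cite{BT}, part (i) is proved for symmetric $K$, and the second formula in (ii) for $H$
periodic in $x$.

We first fix the barriers. For $1\le\beta<2s$, the function $\jb{x}^\beta$ has bounded
Hessian, and its increments over $|z|\ge1$ are at most $C|z|^\beta\jb{x}^{\beta-1}$.
Hence $|I\jb{\cdot}^\beta|\le C\jb{x}^{\beta-1}$. In particular, $I\jb{\cdot}$ is bounded.
Choose $\beta\in(1,2s)$ with $m(\beta-1)>\gamma$, and set $V=\jb{\cdot}^\beta$. Then
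$V\in L^1(\omega_s)$, and by (H2) and (F1),
\begin{equation}\label{barrier}
\cL V-f\ \text{ is bounded below and tends to $+\infty$ as }|x|\to\infty .
\end{equation}

The following observation is used for both existence and uniqueness.

\begin{lem}\label{L-touch}
Let $\cL v\ge g$ and $\phi\in C^2(\rd)\cap L^1(\omega_s)$. If $\Psi=v-\phi$ attains its
minimum over $\rd$ at $x$, then
$$0\le c\,\omega_s(x)\,\|\Psi-\min\Psi\|_\omega\le\cL\phi(x)-g(x),
\qquad c=c(d,s,\Lambda)>0 .$$
\end{lem}

\begin{proof}
Inequality \eqref{visc} says that
$\int_{B_\varrho^c}(\Psi(x+z)-\min\Psi)K(z)\,dz\le\cL\phi(x)-g(x)$. Let $\varrho\to0$, and
use $K(y-x)\ge c\,\omega_s(x)\,\omega_s(y)$.
\end{proof}

\subsection{The discounted problem with bounded data}

\begin{prop}\label{P-disc}
Let $\alpha>0$ and let $g$ be bounded and Lipschitz. There is $v\in C^2_b$ with
$\alpha v+\cL v=g$ in $\rd$ and $\alpha v\ge\inf g-2\kappa$.
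\end{prop}

\begin{proof}
Fix $N\in(0,\infty)$ and $t\in(1,2s)$. Since $H_N$ is bounded, Lemma~\ref{L-res} shows that
$$v\mapsto G_\alpha*\big(g-H_N(\cdot,Dv)\big)$$
maps $C^t_b$ into a closed ball of $C^t_b$. This ball is convex and compact in the topology
of $C^1_{\rm loc}$, and the map is continuous on it for that topology, by dominated
convergence. The Schauder--Tychonoff theorem gives a fixed point $v$. If
$v\in C_b^{1+\eta}$ with $0<\eta<1$, then $g-H_N(\cdot,Dv)\in C^\eta_b$ by (H1), so
Lemma~\ref{L-res} raises the exponent $1+\eta$ by any amount less than $2s-1$. After
finitely many steps $v\in C^2_b$. Therefore
$$\alpha v-Iv+H_N(x,Dv)=g .$$

Evaluate this equation at a minimum point of $v+\varepsilon\jb{\cdot}$ and at a maximum
point of $v-\varepsilon\jb{\cdot}$. At both, $|Dv|\le\varepsilon$. At the first
$Iv\ge-C\varepsilon$, and at the second $Iv\le C\varepsilon$. Letting $\varepsilon\to0$ and
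using (H2), we get
$$\inf g-2\kappa\le\alpha v\le\sup g+\kappa .$$
Theorem~\ref{T-grad} now gives $|Dv|\le L$ in $\rd$, with $L$ independent of $N$. For
$N>\kappa(1+L^m)$ we have $H_N(x,Dv)=H(x,Dv)$.
\end{proof}

\subsection{Passage to the ergodic problem}
For $k\in\mathbb N$, the function $\min\{f,k\}$ is constant outside a ball. Mollifying it at
a small enough scale and subtracting $1/k$, we obtain a bounded Lipschitz function $f_k$ with
$$\min\{f,k\}-2/k\le f_k\le f .$$
Let $v_k$ be given by Proposition~\ref{P-disc} for $\alpha=1/k$ and $g=f_k$. Put
$$\lambda_k=\tfrac1k\inf v_k,\qquad w_k=v_k-\inf v_k .$$
Then $w_k\in C^2_b$, $\inf w_k=0$, the numbers $\lambda_k$ are bounded below, and
\begin{equation}\label{approx}
\cL w_k=f_k-\lambda_k-\tfrac1k w_k\le f-\lambda_k\quad\text{in }\rd .
\end{equation}
In what follows, constants do not depend on $k$.

\begin{lem}\label{L-bound}
For all large $k$, $|\lambda_k|\le C$ and $0\le w_k\le V+C$ in $\rd$.
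\end{lem}

\begin{proof}
As $w_k$ is bounded, $\Psi_1=V-w_k$ has a minimum point $x_1$. Lemma~\ref{L-touch}, with
$v=V$ and $\phi=w_k$, and \eqref{approx} give
$$0\le c\,\omega_s(x_1)\|\Psi_1-\min\Psi_1\|_\omega\le(f-\cL V)(x_1)-\lambda_k .$$
By \eqref{barrier} and the lower bound on $\lambda_k$, it follows that $\lambda_k\le C$,
that $|x_1|\le C$, and then that $\|\Psi_1-\min\Psi_1\|_\omega\le C$.

Since $\inf w_k=0$, we can choose $\varepsilon\in(0,1)$ so that
$\Psi_2=w_k+\varepsilon\jb{\cdot}$ has $\min\Psi_2\le1$. At a minimum point $x_2$ we have
$w_k(x_2)\le1$. Lemma~\ref{L-touch}, with $v=w_k$ and $\phi=-\varepsilon\jb{\cdot}$, gives
$$0\le c\,\omega_s(x_2)\|\Psi_2-\min\Psi_2\|_\omega\le C-\cL w_k(x_2)
\le C-\min\{f(x_2),k\}.$$
For large $k$ this forces $f(x_2)\le C$. By (F2), $|x_2|\le C$, and so
$\|\Psi_2-\min\Psi_2\|_\omega\le C$.

Add the two bounds. Since $\Psi_1+\Psi_2=V+\varepsilon\jb{\cdot}\ge0$, we obtain
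$$-(\min\Psi_1+\min\Psi_2)\int\omega_s\le C .$$
Hence $\min\Psi_1\ge-C$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}: existence and {\rm(i)}]
By Lemma~\ref{L-bound} and \eqref{approx}, $w_k$ and $\cL w_k$ are locally uniformly
bounded, and $\|w_k\|_\omega\le C$. Fix $R>1$ and $\chi\in C^\infty_c(\rd)$ equal to $1$ on
$B_{R+3}$. In $B_{R+2}$, the functions $\cL(\chi w_k)=\cL w_k+I((1-\chi)w_k)$ are uniformly
bounded. So Theorem~\ref{T-grad}, with $N=\infty$, bounds $Dw_k$ in $B_R$. Thus
$Iw_k=H(x,Dw_k)-\cL w_k$ is locally uniformly bounded as well. By Lemma~\ref{L-int} with
$\eta=0$, the sequence $w_k$ is bounded in $C^t_{\rm loc}$ for every $t<2s$.

Pass to a subsequence, fixed from now on, along which
\begin{equation}\label{conv}
\lambda_k\to\lambda^*,\qquad
w_k\to u\ \text{ in }C^1_{\rm loc}\text{ and in }L^1(\omega_s),\qquad
\cL w_k\to f-\lambda^*\ \text{ locally uniformly}.
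\end{equation}
Then $0\le u\le V+C$, and $\cL u=f-\lambda^*$ by the usual stability argument. Indeed, a
strict local extremum point of $u-\phi$ is a limit of local extremum points of $w_k-\phi$,
and the tails in \eqref{visc} converge because $0\le w_k\le V+C$.

Suppose that $f$ is locally H\"older continuous and (K2) holds. Given $R$, the functions
$f_k$, $w_k$ and $Dw_k$ are bounded in $C^\eta(B_{R+2})$ for some $\eta>0$. By
\eqref{approx} and (H1), so is $Iw_k$. Lemma~\ref{L-int} then bounds $w_k$, and hence $u$,
in $C^t(B_{R-1})$ for some $t>2s$. Dominated convergence gives $Iw_k\to Iu$ pointwise, so
the equation holds classically.
\end{proof}

\section{The two formulae for $\lambda^*$}\label{S-char}

Hypothesis (H3) enters only through the next inequality.

\begin{lem}\label{L-mu}
There is $C_0$ such that, for all $\phi\in C^2(\rd)\cap L^1(\omega_s)$ and $\mu\in(0,1)$,
$$\cL\big(\mu\phi-(1-\mu)\jb{\cdot}\big)\le\mu\,\cL\phi+C_0(1-\mu)\quad\text{in }\rd .$$
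\end{lem}

\begin{proof}
Let $p=\mu D\phi(x)$. Since $|D\jb{x}|\le1$, (H1) and then (H3) give
$$
H\big(x,p-(1-\mu)D\jb{x}\big)\le\mu H(x,D\phi(x))
+(1-\mu)\big(3\kappa+\kappa|p|^{m-1}-\kappa^{-1}|p|^m\big).
$$
The last factor is bounded above, $I$ is linear, and $I\jb{\cdot}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}\,{\rm(ii)}]
\emph{Supersolutions.} Let $v$ be bounded below with $\cL v\ge f-\lambda$, and let
$\mu\in(0,1)$. As $w_k$ is bounded,
$$\Psi=v-\mu w_k+(1-\mu)\jb{\cdot}$$
has a minimum point $x$. Lemma~\ref{L-touch}, Lemma~\ref{L-mu} and \eqref{approx} yield
\begin{equation}\label{key}
0\le c\,\omega_s(x)\|\Psi-\min\Psi\|_\omega\le
(1-\mu)\big(C_0+\lambda_k-f(x)\big)+\lambda-\lambda_k .
\end{equation}
Since $f$ is bounded below, letting $\mu\to1$ gives $\lambda\ge\lambda_k$. Hence
$\lambda\ge\lambda^*$. The value $\lambda^*$ is attained with $v=u$, so the first formula
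holds.

\emph{Subsolutions.} By \eqref{approx}, $w_k-\sup w_k$ is a nonpositive subsolution at level
$\lambda_k$. So the supremum in (ii) is at least $\lambda^*$. Conversely, let $v\le0$ satisfy
$\cL v\le f-\lambda$. Fix $\mu\in(0,1)$, and define $\phi_k$ by
$$w_k=\mu\phi_k-(1-\mu)\jb{\cdot}.$$
Then $\phi_k-v\ge(1-\mu)\jb{\cdot}$, while $(\phi_k-v)(0)$ is bounded in $k$. So $\phi_k-v$
attains its minimum at a point $x_k$, and the sequence $x_k$ is bounded. The subsolution
inequality gives $\cL\phi_k(x_k)\le f(x_k)-\lambda$. By Lemma~\ref{L-mu},
$$\cL w_k(x_k)-f(x_k)\le(1-\mu)(C_0-\min f)-\mu\lambda .$$
The left side tends to $-\lambda^*$ by \eqref{conv}. Letting then $\mu\to1$, we get
$\lambda\le\lambda^*$.
\end{proof}

\section{Uniqueness and strict monotonicity}\label{S-uniq}

\begin{proof}[Proof of Theorem~\ref{T-main}\,{\rm(iii)}]
Use \eqref{key} with $\lambda=\lambda^*$ and $1-\mu=\varepsilon_k$, where
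$\varepsilon_k=|\lambda^*-\lambda_k|+1/k\to0$. Writing $\Psi_k$ and $x_k$ for the
corresponding function and minimum point, we have
$$0\le c\,\omega_s(x_k)\|\Psi_k-\min\Psi_k\|_\omega\le\varepsilon_k\big(C-f(x_k)\big).$$
By (F2), the sequence $x_k$ is bounded. Hence $\|\Psi_k-\min\Psi_k\|_\omega\to0$. On the
other hand, $\Psi_k\to v-u$ in $L^1(\omega_s)$ by \eqref{conv}. So the continuous function
$v-u$ is a limit of constants in $L^1(\omega_s)$, and is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}\,{\rm(iv)}]
Let $(u_i,\lambda_i^*)$ be the pair associated with $f_i$. Choose a ball $U$ with
$\inf_U(f_2-f_1)>0$, and a nonzero $\zeta\in C_c^\infty(U)$ with $\zeta\ge0$. If $\phi$ is a
test function for $u_2-\varepsilon\zeta$ at $x$, then $\phi+\varepsilon\zeta$ is one for
$u_2\in C^1$. The left side of \eqref{visc} for $u_2-\varepsilon\zeta$ equals that for $u_2$
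plus
$$\varepsilon I\zeta(x)+H\big(x,Du_2(x)-\varepsilon D\zeta(x)\big)-H\big(x,Du_2(x)\big).$$
This quantity is nonnegative outside $U$ and at least $-C\varepsilon$ in $U$. Therefore
$$\cL(u_2-\varepsilon\zeta)\ge f_1-\lambda_2^*\quad\text{in }\rd,
\qquad\text{for all small }\varepsilon\ge0 .$$
By (ii), $\lambda_1^*\le\lambda_2^*$. If equality held, (iii) would make
$u_2-\varepsilon\zeta-u_1$ constant for all these $\varepsilon$, and then $\zeta$ would be
constant. Hence $\lambda_1^*<\lambda_2^*$.
\end{proof}

\end{document}
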